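\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}

\title{A Short Proof of the Gromov-Hausdorff Approximation Theorem for Reeb Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact geodesic space that is close to a finite metric graph is also close to the Reeb graph of the distance to any of its points. Chazal and Sun bounded the error in terms of the product of two quantities: the first Betti number of the Reeb graph and the number of short edges of the given graph. We give a short, elementary proof of their theorem that counts the local minima of the distance function along one simple path. It applies to $\alpha$-Reeb graphs as well, lowers the constants, and replaces the product by a sum.
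\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Data concentrated along a network of curves can be modelled by a geodesic space $X$ that is close to an unknown metric graph $G'$. Chazal and Sun \cite{CS} showed that a graph approximating $X$ can be built with no knowledge of $G'$: it suffices to take the Reeb graph $G$ of the distance to a base point. Their proof goes through the largest diameter $M$ of a fiber of the quotient map $X\to G$. They count the merging vertices of $G$ by persistence, lift the monotone paths between these vertices to geodesics of $X$, and join the lifts inside the fibers. A second series of lemmas bounds $M$ through the diameters of bands in $G'$. The purpose of this paper is to reach the theorem without lifting geodesics and without estimating any diameter.

\paragraph{Contribution.}
Write $N(\ell)$ for the number of edges of $G'$ of length at most $\ell$, and $\beta_1$ for the first Betti number. We prove the following.

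\vskip5pt\noindent
{\bf Theorem \ref{thm:reeb}.}
{\em Let $X$ be a compact geodesic space, let $r\in X$, and assume that the Reeb graph $G$ of $d_X(r,\cdot)$ is a finite graph. If $G'$ is a finite metric graph with $d_{GH}(X,G')<\e$, then
\[
d_{GH}(X,G)<6\bigl(\beta_1(G)+N(8\e)+2\bigr)\e<(\beta_1(G)+1)\bigl(17+8N(8\e)\bigr)\e .
\]}%
The right-hand side is the bound of \cite[Section 3.3]{CS}; the introduction of \cite{CS} states it with an extra factor $2$.\footnote{We use the standard normalization of $d_{GH}$, which is also the one defined in \cite{CS}. With it, $d_{GH}<\e$ provides a correspondence of distortion less than $2\e$, whereas the estimate of $M$ in \cite{CS} starts from one of distortion less than $\e$. The proof below establishes the theorem as stated, including the threshold $8\e$.} The companion result for $\alpha$-Reeb graphs, Theorem \ref{thm:alpha}, comes from the same proof.

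Call the distance to the base point the {\em height}. In both $G$ and $G'$, the length of a path is the total variation of its height. The proof rests on two observations.
\begin{itemize}
\item[-] A shortest path of $G$ can be imitated by a simple path of $G'$ with almost the same heights. The length then increases by at most a fixed amount for each {\em valley} (local minimum of the height) of the new path, plus a constant.
\item[-] An edge of $G'$ descends from each valley. All these edges but one can be cut without disconnecting $G'$, so each of them is either short or accounts for a cycle of $G$.
\end{itemize}

\paragraph{Related work.}
The theorem was published by Chazal, Huang and Sun \cite{CHS}, again by way of $M$. Gelbukh \cite{Gel} complements it by bounding $\beta_1(G)$ by the co-rank of the fundamental group of $X$. M\'emoli, Okutan and Wang \cite{MOW} take a different route, through the stability of smoothed Reeb graphs. Their estimate does not require $G$ to be finite, and it is expressed in terms of $\beta_1(X)$ and $\beta_1(G')$ rather than $\beta_1(G)$ and $N$.

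Several of our ingredients are known. The transfer of paths between nearby spaces (Lemma \ref{lem:transfer}) is classical; see Petersen \cite{Pet}, and Rodr\'iguez Mart\'in \cite[Theorem 2.2]{RM} for the constant that we use. Lemma \ref{lem:lip} is in \cite{CS}. The idea of paying a fixed error for each monotone piece of a path is also taken from \cite{CS}, where it is applied in $G$; monotone decompositions play a related role in \cite{MO,CV}. Lemma \ref{lem:cut} is an elementary instance of the principle that tall features of a Reeb graph survive perturbations \cite{BGW,dSMP}, and is related to the recovery of topology in \cite{CHS}. What we add is to make the length comparison along a loop-erased path of $G'$, and to charge the valleys of this path to short edges of $G'$ and cycles of $G$. None of the results just mentioned is assumed below.

\vskip10pt
Section \ref{sec:prelim} fixes the conventions and Section \ref{sec:reeb} defines the graphs. The two observations are proved in Sections \ref{sec:length} and \ref{sec:valleys}, and Section \ref{sec:discussion} records a further consequence.

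\section{Preliminaries: geodesic spaces, graphs and Gromov-Hausdorff distance}\label{sec:prelim}

A metric space is {\em geodesic} if any two of its points are joined by a path whose length is their distance. Compact path metric spaces are geodesic. A {\em finite metric graph} is a finite connected graph with a positive length on each edge, endowed with the shortest path metric. A path is {\em simple} if it is injective or reduced to a point. In a graph, the image of any path contains a simple path with the same ends.

We need two standard facts about the Gromov-Hausdorff distance between compact metric spaces \cite[Definition 7.3.10 and Theorem 7.3.25]{BBI}. First, if $d_{GH}(X,Y)<\e$, then $X$ and $Y$ embed isometrically in a metric space $Z$ in which their Hausdorff distance is less than $\e$. Second, if a surjection $X\to Y$ changes every distance by at most $\Delta$, then $d_{GH}(X,Y)\le\Delta/2$.

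We also use the following form of the connectedness of $[0,1]$. If each $s\in[0,1]$ is given a neighborhood $W_s$, then there is a {\em chain} $0=s_0\le\dots\le s_n=1$ in which, for every $i$, either $s_i\in W_{s_{i-1}}$ or $s_{i-1}\in W_{s_i}$. Indeed, the supremum of the points that such chains reach from $0$ is itself reached, and it cannot be less than $1$.

\section{Approximation of geodesic spaces by Reeb graphs}

Throughout, $X$ is a compact geodesic space, $r\in X$, and $d=d_X(r,\cdot)$.

\subsection{The two quotients and their metric}\label{sec:reeb}

The {\em Reeb graph} of $d$ is obtained by collapsing each path component of each level set of $d$. For $\alpha>0$, fix a cover of the range of $d$ by open intervals of length at most $\alpha$. The {\em $\alpha$-Reeb graph} is the quotient by the equivalence relation generated as follows: $x\sim y$ if $d(x)=d(y)$ and $x,y$ lie in one path component of $d^{-1}(I)$ for some interval $I$ of the cover.

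Let $\pi:X\to G$ be either quotient, and let $d_*$ be the function on $G$ with $d=d_*\circ\pi$. As in \cite{CS}, we assume that $G$ is a finite graph and metrize it as follows. Projecting shortest paths to $r$ shows that $\pi(r)$ is the only local minimum of $d_*$. So, once $\pi(r)$ and the local maxima are added to the vertices, $d_*$ is strictly monotone on each edge. Each edge receives the length that makes $d_*$ an isometry on it. In particular $d_*$ is $1$-Lipschitz for the resulting metric $d_G$.

The two constructions share the following property:
\begin{equation}\label{eq:F}
\text{each fiber $\pi^{-1}(p)$ lies in a single path component $U_p$ of }\{\,|d-d_*(p)|<\alpha\,\}.
\end{equation}
For the $\alpha$-Reeb graph, this holds because an interval of the cover that contains $t$ is included in $(t-\alpha,t+\alpha)$. For the Reeb graph it holds with every $\alpha>0$. The sets $U_p$ are open, since the balls of $X$ are path connected.

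\begin{lemma}\label{lem:lip}
For all $x,y\in X$ we have $d_G(\pi(x),\pi(y))\le d_X(x,y)$.
\end{lemma}

\begin{proof}
Fix $z\in X$. For $w$ close enough to $z$, the points $\pi(z)$ and $\pi(w)$ lie on a common edge, so $d_G(\pi(z),\pi(w))\le|d(z)-d(w)|\le d_X(z,w)$. Add these inequalities over a chain along a shortest path from $x$ to $y$.
\end{proof}

\subsection{Bounding the distance by a number of valleys}\label{sec:length}

Fix $\alpha>0$ satisfying \eqref{eq:F} and a finite metric graph $G'$ with $d_{GH}(X,G')<\e$. Set
\[
c=3\e+\alpha,\qquad \lambda=8\e+2\alpha .
\]
Place $X$ and $G'$ in a space $Z$ at Hausdorff distance $\e_0<\e$. A point of $X$ and a point of $G'$ are {\em partners} if their distance is at most $\e_0$. By compactness, every point has a partner. Choose a partner $r'$ of $r$ and let $h=d_{G'}(r',\cdot)$. On each edge $h$ is piecewise linear with slopes $\pm1$, and the triangle inequality gives
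\begin{equation}\label{eq:height}
|d(x)-h(a)|<d_Z(x,a)+\e\qquad(x\in X,\ a\in G').
\end{equation}
A {\em valley} of a simple path $P$ in $G'$ is a point of $P$, other than its ends, at which $h|_P$ has a local minimum.

\begin{theorem}\label{thm:valleys}
Let $m\ge1$ be such that every simple path of $G'$ contained in $\{h>\lambda\}$ has at most $m$ valleys. Then $d_{GH}(X,G)\le 2c(m+1)$.
\end{theorem}

The proof uses two lemmas, which carry a path from $G$ to $G'$.

\begin{lemma}\label{lem:transfer}
Let $Y,Y'$ be the spaces $X,G'$ in either order, and let $f$ be a continuous map from a finite graph $\Gamma$ to $Y$. There is a continuous, piecewise geodesic map $f':\Gamma\to Y'$ with $d_Z(f(s),f'(s))<2\e$ for all $s$. At each vertex $v$ of $\Gamma$, the value $f'(v)$ may be any prescribed partner of $f(v)$.
\end{lemma}

We call $f'$ a {\em transfer} of $f$. By \eqref{eq:height}, a transfer changes heights by less than $3\e$.

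\begin{proof}
Subdivide $\Gamma$ so that the image of each edge has diameter less than $\tau=\e-\e_0$. Send each vertex $v$ to a partner of $f(v)$, and each edge to a shortest path, whose length is then at most $2\e_0+\tau$. Every point of this path is within $\e_0+\tau/2$ of one of its ends. It is therefore within $2\e_0+3\tau/2<2\e$ of every point in the image of the edge under $f$.
\end{proof}

\begin{lemma}\label{lem:follow}
Let $x,y\in X$ have partners $x',y'$, and let $\delta$ be a path from $\pi(x)$ to $\pi(y)$ in $G$. There is a simple path $P$ from $x'$ to $y'$ in $G'$ with the following property. For any points $a_1,\dots,a_k$ in order along $P$, there are points $q_1,\dots,q_k$ in order along $\delta$ (repetitions allowed) with $|h(a_i)-d_*(q_i)|<c$.
\end{lemma}

\begin{proof}
For $p\in G$, the compact set $\pi(X\setminus U_p)$ misses $p$. So for all $q$ near $p$ the fiber $\pi^{-1}(q)$ lies in $U_p$, and $U_q$ meets $U_p$. A chain along $\delta$ thus gives points $\pi(x)=p_0,\dots,p_n=\pi(y)$, in order, such that $U_{p_{j-1}}$ meets $U_{p_j}$ for every $j$. Hence some path of $X$ goes from $x$ to $y$ through $U_{p_0},\dots,U_{p_n}$ in succession.

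Transfer it to a path from $x'$ to $y'$. On the piece that comes from $U_{p_j}$ we have $|h-d_*(p_j)|<\alpha+3\e=c$. The new path is a finite walk in a subdivision of $G'$. Delete closed subwalks until no vertex is repeated. This leaves a simple path $P$, and preserves the order in which the remaining points are visited.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valleys}]
Let $x,y\in X$, and let $\delta$ be a shortest path from $\pi(x)$ to $\pi(y)$, of length $D$. By Lemma \ref{lem:lip} it suffices to prove that $d_X(x,y)\le D+4c(m+1)$. Take $x',y'$ and $P$ as in Lemma \ref{lem:follow}.

If $h\le\lambda$ somewhere on $P$, then $\delta$ has a point $q$ with $d_*(q)<\lambda+c<4c$. Since $D\ge(d(x)-d_*(q))+(d(y)-d_*(q))$, we get $d_X(x,y)\le d(x)+d(y)\le D+8c$, which is enough.

Otherwise $P$ has at most $m$ valleys. Let $a_1,\dots,a_k$ be the local extrema of $h|_P$ other than the ends, in order. Minima and maxima alternate, so $k\le2m+1$. Take $q_1,\dots,q_k$ from Lemma \ref{lem:follow}, and put $(a_0,q_0)=(x',\pi(x))$ and $(a_{k+1},q_{k+1})=(y',\pi(y))$. For these last two pairs the heights differ by less than $2\e$, by \eqref{eq:height}. Therefore
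\[
\operatorname{length}(P)=\sum_{i=0}^{k}|h(a_{i+1})-h(a_i)|
\le\sum_{i=0}^{k}|d_*(q_{i+1})-d_*(q_i)|+2kc+4\e
\le D+2kc+4\e .
\]
It follows that $d_X(x,y)\le\operatorname{length}(P)+2\e\le D+2(k+1)c\le D+4c(m+1)$.
\end{proof}

\subsection{Counting the valleys}\label{sec:valleys}

A {\em ramp} is a segment of length $\lambda$, contained in one edge of $G'$, along which $h$ is monotone. Its interior is the segment without its two ends. We first show that ramps which do not disconnect $G'$ produce cycles in $G$.

\begin{lemma}\label{lem:cut}
Let $\sigma_1,\dots,\sigma_j$ be ramps with disjoint interiors. If the set $K$ obtained from $G'$ by removing these interiors is path connected, then $j\le\beta_1(G)$.
\end{lemma}

\begin{proof}
Let $g:G'\to X$ be a transfer of the identity map of $G'$, and let $\phi=\pi\circ g$, so that $|d_*\circ\phi-h|<3\e$. Let $t_i$ be the height of the midpoint of $\sigma_i$. The ends of $\sigma_i$ have heights $t_i\pm\lambda/2$, so their images under $\phi$ have heights on opposite sides of $t_i$. Join these images by a simple path $A_i\subset\phi(\sigma_i)$, and choose $p_i\in A_i$ with $d_*(p_i)=t_i$.

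We claim that $\phi^{-1}(p_i)$ lies in the interior of $\sigma_i$. Let $a,b\in\phi^{-1}(p_i)$ with $a\in\sigma_i$, and let $a',b'$ be partners of $g(a),g(b)$. Join $g(a)$ to $g(b)$ in $U_{p_i}$. A transfer of this path goes from $a'$ to $b'$, and $|h-t_i|<3\e+\alpha$ along it. Moreover,
\[
|h(a)-t_i|<3\e,\qquad d_{G'}(a,a')<3\e,\qquad |h(a')-t_i|<2\e .
\]
As $h$ is $1$-Lipschitz, $|h-t_i|<\frac12(3\e+3\e+2\e)=4\e$ along a shortest path from $a$ to $a'$. The same holds for $b$ and $b'$. So $a$ is joined to $b$ by a path on which $|h-t_i|<4\e+\alpha=\lambda/2$. This path starts in $\sigma_i$ and avoids both of its ends, so it stays in the interior of $\sigma_i$. The claim follows.

Thus $p_i$ lies neither in $\phi(K)$ nor in $\phi(\sigma_l)$ for $l\ne i$. The set $\phi(K)$ is compact, is path connected and contains the ends of $A_i$. Follow $A_i$ from $p_i$ in both directions until it first meets $\phi(K)$, and close up by a simple path in $\phi(K)$. This gives a simple closed curve that contains $p_i$ and no other $p_l$. Each of these $j$ curves has an edge that the others avoid, so they are independent in $H_1(G;\mathbb{Z}/2)$.
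\end{proof}

\begin{lemma}\label{lem:count}
A simple path $P$ of $G'$ contained in $\{h>\lambda\}$ has at most $\beta_1(G)+N(\lambda)+1$ valleys.
\end{lemma}

\begin{proof}
We may assume that $P$ has a valley. For each valley $v$, fix a shortest path $\gamma_v$ from $v$ to $r'$; its length exceeds $\lambda$. The height decreases along $\gamma_v$, while it increases from $v$ in both directions of $P$. So $v$ is a vertex, and $\gamma_v$ leaves it by an edge $e_v$ not contained in $P$. The part $P_0$ of $P$ between the first and last valleys is a single vertex or a union of edges, so it avoids the interior of every $e_v$.

If $e_v$ has length at most $\lambda$, then $\gamma_v$ traverses it and $v$ is its higher end. There are at most $N(\lambda)$ such valleys. For every other valley, the initial part of $\gamma_v$ of length $\lambda$ is a ramp $\sigma_v\subset e_v$ with top $v$. These ramps have disjoint interiors, because $v$ is the first vertex met when climbing from an interior point of $\sigma_v$.

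Let $v_0$ be a lowest valley. Remove from $G'$ the interiors of the ramps $\sigma_v$ with $v\ne v_0$, and call the result $K$; it contains $P_0$. A shortest path from a point of $K$ to $r'$ descends, so it can leave $K$ only through the top of a removed ramp, which is a valley other than $v_0$. Hence every point of $K$ is joined in $K$ to $r'$ or to $P_0$. Also $\gamma_{v_0}$ meets no other valley, so it joins $P_0$ to $r'$ in $K$. Thus $K$ is path connected, and by Lemma \ref{lem:cut} at most $\beta_1(G)$ ramps were removed.
\end{proof}

Theorem \ref{thm:valleys} and Lemma \ref{lem:count} together give, whenever \eqref{eq:F} holds and $d_{GH}(X,G')<\e$,
\begin{equation}\label{eq:main}
d_{GH}(X,G)\le(6\e+2\alpha)\bigl(\beta_1(G)+N(8\e+2\alpha)+2\bigr).
\end{equation}
Both approximation theorems of \cite{CS} follow from this and from the inequality $\beta+n+2\le(\beta+1)(n+2)$, valid for $\beta,n\ge0$.

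\begin{theorem}\label{thm:reeb}
Let $X$ be a compact geodesic space, let $r\in X$, and assume that the Reeb graph $G$ of $d_X(r,\cdot)$ is a finite graph. If $G'$ is a finite metric graph with $d_{GH}(X,G')<\e$, then
\[
d_{GH}(X,G)<6\bigl(\beta_1(G)+N(8\e)+2\bigr)\e<(\beta_1(G)+1)\bigl(17+8N(8\e)\bigr)\e .
\]
When all edges of $G'$ are longer than $8\e$, this gives $d_{GH}(X,G)<6(\beta_1(G)+2)\e$.
\end{theorem}

\begin{proof}
Choose $\e'$ with $d_{GH}(X,G')<\e'<\e$. Apply \eqref{eq:main} with $\e'$ in place of $\e$ and with $\alpha=\e-\e'$, noting that $6\e'+2\alpha<6\e$ and $8\e'+2\alpha<8\e$.
\end{proof}

\begin{theorem}\label{thm:alpha}
Let $X$ be a compact geodesic space, let $r\in X$, and let $G_\alpha$ be an $\alpha$-Reeb graph of $d_X(r,\cdot)$ that is a finite graph. If $G'$ is a finite metric graph with $d_{GH}(X,G')<\e$, then
\begin{align*}
d_{GH}(X,G_\alpha)&\le(6\e+2\alpha)\bigl(\beta_1(G_\alpha)+N(8\e+2\alpha)+2\bigr)\\
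&<(\beta_1(G_\alpha)+1)\Bigl(4\bigl(2+N(4(\alpha+2\e))\bigr)(\alpha+2\e)+\e\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
The first line is \eqref{eq:main}. For the second, both $6\e+2\alpha$ and $8\e+2\alpha$ are less than $4(\alpha+2\e)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have bounded the error of the Reeb construction by counting the valleys of a simple path in $G'$. Any other bound on this count can be used in Theorem \ref{thm:valleys}. For example, in the proof of Lemma \ref{lem:count}, replace the ramps by very short initial segments of all the paths $\gamma_v$. The last paragraph of that proof shows that $G'$ stays connected when all but one of them are cut. There are therefore at most $\beta_1(G')+1$ valleys, and
\[
d_{GH}(X,G)\le(6\e+2\alpha)\bigl(\beta_1(G')+2\bigr).
\]
For the Reeb graph we may let $\alpha$ tend to $0$. This is an estimate of the kind obtained in \cite{MOW}. It assumes that $G$ is finite, but involves neither $\beta_1(X)$ nor the edge lengths of $G'$. We do not know the best constants in this bound or in \eqref{eq:main}.

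\end{document}
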